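\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\va}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Triangular vector fields and an elementary proof of the dimensional
variance inequalities of Brascamp-Lieb type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 26D10, 52A40.}
\footnotetext{\emph{Key words and phrases}: variance inequalities, convex
measures, Knothe map, Bochner identity.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We give a short proof of V.~H.~Nguyen's dimensional variance inequalities for
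densities that are powers of a convex or a concave function. One computation
covers both cases, with the original constants and in the whole range of
parameters. The elliptic boundary value problem of the $L^2$-method is replaced
by an explicit triangular vector field, so that the proof needs only integration
in one variable, the divergence theorem and the completion of squares.
\end{abstract}

\section{Introduction}

The aim of this note is to prove by calculus alone the two theorems below, which
are the main results of Nguyen~\cite{Ngu}. They are dimensional forms of the
inequality of Brascamp and Lieb~\cite{BL},
\begin{equation}\label{eq:BL}
\va_\mu(f):=\int f^2\,d\mu-\Big(\int f\,d\mu\Big)^2
\le\int\langle (D^2V)^{-1}\nabla f,\nabla f\rangle\,d\mu ,
\end{equation}
valid for a probability measure $d\mu=e^{-V}dx$ on $\R^n$ with $D^2V>0$. We allow
singular Hessians: for a symmetric matrix $H\ge0$ and $v\in\R^n$ we put
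\begin{equation}\label{eq:dual}
\langle H^{-1}v,v\rangle:=\sup_{\xi\in\R^n}
\big\{2\langle v,\xi\rangle-\langle H\xi,\xi\rangle\big\}\in[0,+\infty],
\end{equation}
which is the usual value when $H$ is invertible.

\begin{theorem}[Nguyen]\label{thm:convex}
Suppose that the real numbers $\beta,r$ satisfy
$\beta>r+\frac12\big(n+\sqrt{n^2+4n(r^2-r)}\big)$, and write
$$A(n,\beta,r):=\frac{\beta-n}{n}-\frac{(n-1)r^2}{n(\beta-2r)}.$$
Consider a probability measure $d\mu_\beta=\varphi^{-\beta}dx$ on an open convex
set $\Omega\subseteq\R^n$, where $\varphi>0$ is convex and of class $C^2$. If
$f\in L^2(\mu_\beta)$ is locally Lipschitz and $g=f\varphi^{1-r}$, then
$$(\beta-2r+1)\va_{\mu_\beta}(f)\le
\int_\Omega\langle(D^2\varphi)^{-1}\nabla g,\nabla g\rangle\,\varphi^{2r-1}d\mu_\beta
+\frac{(1-r)^2}{A(n,\beta,r)}\Big(\int_\Omega f\,d\mu_\beta\Big)^2.$$
\end{theorem}

Its companion for concave functions reads as follows.

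\begin{theorem}[Nguyen]\label{thm:concave}
Suppose that the real numbers $\beta,r$ satisfy
$\beta>-r+\frac12\big(-n+\sqrt{n^2+4n(r^2-r)}\big)$, and write
$$B(n,\beta,r):=\frac{\beta+n}{n}-\frac{(n-1)r^2}{n(\beta+2r)}.$$
Consider a probability measure $d\nu_\beta=\varphi^{\beta}dx$ on a bounded open
convex set $\Omega\subset\R^n$, where $\varphi>0$ is concave and of class $C^2$.
If $f\in L^2(\nu_\beta)$ is locally Lipschitz and $g=f\varphi^{1-r}$, then
$$(\beta+2r-1)\va_{\nu_\beta}(f)\le
\int_\Omega\langle(-D^2\varphi)^{-1}\nabla g,\nabla g\rangle\,\varphi^{2r-1}d\nu_\beta
+\frac{(1-r)^2}{B(n,\beta,r)}\Big(\int_\Omega f\,d\nu_\beta\Big)^2.$$
\end{theorem}

Let us recall where these statements come from. Inequality~\eqref{eq:BL} is the
second-order form of Pr\'ekopa's theorem on marginals of log-concave functions.
In the same way, the value $r=0$ above corresponds to the Borell-Brascamp-Lieb
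inequalities~\cite{Bor,BL}, from which Bobkov and Ledoux~\cite{BobLed} had derived
that case of Theorem~\ref{thm:convex}. The value $r=1$ gives sharp weighted
Poincar\'e inequalities for the Cauchy measures. Among related works, Kolesnikov
and Milman~\cite{KM} obtain dimensional Brascamp-Lieb inequalities on manifolds
from Reilly's formula, Thomas~\cite{Tho} goes through transport inequalities, and
Huguet~\cite{Hug} treats Cauchy and convex measures by an integrated
curvature-dimension criterion. Cordero-Erausquin and Eskenazis~\cite{CE} prove a
weighted version, for even functions, of the case $r=0$ of
Theorem~\ref{thm:concave}.

For general $r$, the only proof we know of is that of~\cite{Ngu}, which follows
H\"ormander's $L^2$-method~\cite{Hor}. It starts from a solution $u$, smooth up to
the boundary, of a Neumann problem for the operator
$L=\varphi^r\Delta-(\beta-r)\varphi^{r-1}\langle\nabla\varphi,\nabla\cdot\rangle$.
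Commuting $L$ with $\nabla$ produces the terms
$\langle D^2u\nabla u,\nabla\varphi\rangle$ and
$\langle\nabla\varphi,\nabla u\rangle^2$. These are removed by two further integral
identities and by a suitable choice of multiplier in the duality step.

We keep the duality scheme of~\cite{Ngu} and its pointwise estimates, and we
simplify the rest in two ways. First, no elliptic theory is needed. The Neumann
problem serves to find a field $Y=\nabla u$ which has a prescribed weighted
divergence, is tangent to the boundary, and satisfies
\begin{equation}\label{eq:trace}
\tr\big((DY)^2\big)\ge\frac1n(\dv Y)^2 .
\end{equation}
But \eqref{eq:trace} holds for a triangular matrix $DY$ as well as for a symmetric
one, and a triangular field can be written down explicitly. Second, we apply
Bochner's identity, once, to the weight $\varphi^{-(\beta-2r)}$, which is neither
the weight of the variance nor the weight of the divergence equation. The terms
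containing $\nabla\varphi$ then group themselves into a single function, which the
equation identifies. The operator $L$, the two auxiliary identities and the
multiplier are no longer needed, and the computation shrinks to the three
lines~\eqref{eq:main}, common to both theorems.

The tools have a long history. Our field is an infinitesimal version of Knothe's
map~\cite{Kno}; see Moser~\cite{Mos} for a related construction on the cube. In the
plane, the same kind of field underlies the local Brunn-Minkowski argument of Ball,
Barthe and Naor~\cite{BBN}, and Cordero-Erausquin and Gozlan~\cite{CG} use Knothe's
map itself to prove weighted Poincar\'e inequalities. Bochner's identity for fields
that are not gradients goes back to Yano~\cite{Yan}; a weighted version with
boundary is used in~\cite[Lemma 4.2]{LM}. Our proof does not rely on any of these
results.

Section~2 contains the complete proof, approximation arguments included. In
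Section~3 we comment on gradient fields and on Riemannian manifolds.

\section{The elementary proof of Theorems \ref{thm:convex} and \ref{thm:concave}}

A function is called smooth on a compact set if it is $C^\infty$ near that set. We
work on convex bodies adapted to iterated integration, which we call \emph{towers}.
The tower in $\R^0$ is a point, and a tower in $\R^n$ is a set
$$K=\{(y,t):\ y\in K',\ p(y)\le t\le q(y)\},$$
where $K'$ is a tower in $\R^{n-1}$ and $p<q$ are smooth on $K'$, with $p$ convex
and $q$ concave. Its boundary consists of $2n$ smooth faces: the graphs of $p$ and
$q$, and the parts of $K$ lying over the faces of $K'$. A smooth vector field $Y$
on $K$ is \emph{admissible} if it is tangent to every face and each component $Y_i$
depends only on $x_1,\dots,x_i$. Then $DY$ is triangular, so that
$\tr((DY)^2)=\sum_i(\partial_iY_i)^2$ and \eqref{eq:trace} holds by the
Cauchy-Schwarz inequality.

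\begin{lemma}\label{lem:field}
{\rm(a)} Every compact subset $C$ of an open convex set $\Omega\subseteq\R^n$ lies
in a tower $K\subseteq\Omega$.

{\rm(b)} If $\rho>0$ and $F$ are smooth on a tower $K$ and $\int_KF\,dx=0$, then
$\dv(\rho Y)=F$ for some admissible field $Y$.
\end{lemma}

\begin{proof}
Both parts are trivial for $n=0$, and we argue by induction.

(a) We may take $\Omega$ bounded, so that
$\Omega=\{(y,t):y\in\Omega',\ p_0(y)<t<q_0(y)\}$, where $\Omega'$ is the projection
of $\Omega$ and $p_0,-q_0$ are convex, hence continuous. Choose a tower
$K'\subseteq\Omega'$ containing the projection of $C$. Let $p,q$ be mollifications
of $p_0+\eps$ and $q_0-\eps$, with error less than $\eps$ on $K'$. By compactness,
they define the required tower when $\eps>0$ is small.

(b) Put
$$R(y,t)=\int_{p(y)}^t\rho(y,\tau)\,d\tau,\qquad
G(y,t)=\int_{p(y)}^tF(y,\tau)\,d\tau .$$
The induction hypothesis gives an admissible field $Y'$ on $K'$ such that
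\begin{equation}\label{eq:base}
\dv\big[R(y,b(y))\,Y'(y)\big]=G(y,b(y))
\end{equation}
for $b=q$. This also holds for $b=p$, since both sides then vanish. Define
$Y=(Y',Y_n)$ by
$$\rho Y_n=G-\dv_y(RY').$$
Differentiating in $t$ gives $\dv(\rho Y)=F$. By the chain rule, \eqref{eq:base}
says that $\rho Y_n=\rho\langle\nabla b,Y'\rangle$ at $t=b(y)$, so $Y$ is tangent to
the graphs of $p$ and $q$. It is tangent to the other faces because $Y'$ is
admissible.
\end{proof}

The next lemma is the usual Bochner inequality, with an admissible field in the
place of a gradient.

\begin{lemma}\label{lem:bochner}
If $V$ is smooth on a tower $K$ and $Y$ is admissible, then
$$\int_K\langle D^2V\,Y,Y\rangle\,e^{-V}dx\le
\int_K\Big[\big(\dv Y-\langle\nabla V,Y\rangle\big)^2-\frac1n(\dv Y)^2\Big]e^{-V}dx.$$
\end{lemma}

\begin{proof}
Write $\delta Z=e^V\dv(e^{-V}Z)=\dv Z-\langle\nabla V,Z\rangle$, and let
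$\partial_Y$ be the derivative along $Y$. The product rule gives
$\delta(\partial_YY)=\partial_Y(\delta Y)+\tr((DY)^2)+\langle D^2V\,Y,Y\rangle$.
Hence the field $Z=(\delta Y)Y-\partial_YY$ satisfies
\begin{equation}\label{eq:bochner}
\delta Z=(\delta Y)^2-\tr\big((DY)^2\big)-\langle D^2V\,Y,Y\rangle .
\end{equation}
Each face lies in the zero set of a smooth convex function $\psi$, such as $p(y)-t$
or $t-q(y)$, whose gradient is an outer normal to $K$. On that face we may
differentiate the relation $\langle Y,\nabla\psi\rangle=0$ along $Y$, and we find
$$\langle Z,\nabla\psi\rangle=-\langle\partial_YY,\nabla\psi\rangle
=\langle D^2\psi\,Y,Y\rangle\ge0 .$$
So $\int_K\delta Z\,e^{-V}dx\ge0$ by the divergence theorem, and we conclude
with~\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:convex} and \ref{thm:concave}]
\emph{Step 1: a common formulation.} For Theorem~\ref{thm:convex} put $\sigma=1$.
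For Theorem~\ref{thm:concave} put $\sigma=-1$ and change $\beta$ into $-\beta$,
noting that $B(n,-\beta,r)=-A(n,\beta,r)$. In both cases the density is now
$\varphi^{-\beta}$ and $\sigma\varphi$ is convex. Write
$$s=\beta-r,\qquad\gamma=\beta-2r,\qquad A=A(n,\beta,r),\qquad
E=\langle(\sigma D^2\varphi)^{-1}\nabla g,\nabla g\rangle .$$
The polynomial $P(z)=z^2-nz-n(r^2-r)$ has $P(r)=(1-n)r^2\le0$, so $r$ lies between
its roots. The hypothesis on $\beta$ says that $s$ is above both roots if
$\sigma=1$, and below both if $\sigma=-1$. Thus $P(s)>0$, and $\gamma=s-r$ has the
sign $\sigma$. Since $s^2=\beta\gamma+r^2$, we have
\begin{equation}\label{eq:A}
A=2s-\gamma-1-\frac{(n-1)s^2}{n\gamma}=\frac{P(s)}{n\gamma},
\end{equation}
so $A$ has the sign $\sigma$ too. Both theorems are therefore the case $K=\Omega$ of
\begin{equation}\label{eq:goal}
\int_KE\,\varphi^{-\gamma-1}dx\ge
\int_K\Big[\sigma(\gamma+1)(f^2-m^2)-\frac{(1-r)^2}{|A|}\,m^2\Big]\varphi^{-\beta}dx,
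\qquad m:=\frac{\int_Kf\varphi^{-\beta}}{\int_K\varphi^{-\beta}} .
\end{equation}

\emph{Step 2: the computation.} We prove \eqref{eq:goal} when $K$ is a tower and
$\varphi,f$ are smooth on $K$. By Lemma~\ref{lem:field}(b) there is an admissible
field $Y$ with
\begin{equation}\label{eq:div}
\dv(\varphi^{-s}Y)=(f-m)\varphi^{-\beta}.
\end{equation}
Put $d\lambda=\varphi^{-\gamma}dx$ on $K$, and
$$\theta=\dv Y,\qquad a=\frac{\langle\nabla\varphi,Y\rangle}{\varphi},\qquad
h=f\varphi^{-r}=\frac g\varphi,\qquad w=m\varphi^{-r}.$$
In this notation, \eqref{eq:div} reads $h+sa=w+\theta$. The divergence theorem for
the tangent field $g\varphi^{-\gamma-1}Y$, and Lemma~\ref{lem:bochner} for
$V=\gamma\log\varphi$ (divided by $|\gamma|$), give respectively
\begin{align*}
\int\frac{\langle\nabla g,Y\rangle}{\varphi}\,d\lambda
&=\int h\big((\gamma+1)a-\theta\big)\,d\lambda,\\
\sigma\int\frac{\langle D^2\varphi\,Y,Y\rangle}{\varphi}\,d\lambda
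&\le\sigma\int\Big[(\gamma+1)a^2-2a\theta+\frac{n-1}{n\gamma}\,\theta^2\Big]d\lambda ;
\end{align*}
for the second line we used
$\langle D^2V\,Y,Y\rangle=\gamma\big(\langle D^2\varphi\,Y,Y\rangle/\varphi-a^2\big)$.
The choice $\xi=-\sigma sY$ in \eqref{eq:dual} shows that
$E\ge-2\sigma s\langle\nabla g,Y\rangle-\sigma s^2\langle D^2\varphi\,Y,Y\rangle$.
Therefore
\begin{align}
\int\frac E\varphi\,d\lambda
&\ge\sigma\int\Big[2sh\big(\theta-(\gamma+1)a\big)
-s^2\Big((\gamma+1)a^2-2a\theta+\frac{n-1}{n\gamma}\,\theta^2\Big)\Big]d\lambda\notag\\
&=\sigma\int\Big[(\gamma+1)\big(h^2-(h+sa)^2\big)+2s(h+sa)\theta
-\frac{(n-1)s^2}{n\gamma}\,\theta^2\Big]d\lambda\label{eq:main}\\
&=\sigma\int\Big[(\gamma+1)(h^2-w^2)+2(r-1)w\theta+A\theta^2\Big]d\lambda,\notag
\end{align}
where the last line uses $h+sa=w+\theta$, $s-\gamma=r$ and \eqref{eq:A}. As
$\sigma A=|A|>0$,
$$\sigma\big[2(r-1)w\theta+A\theta^2\big]\ge-\frac{(1-r)^2}{|A|}\,w^2 .$$
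This proves \eqref{eq:goal}, because $h^2d\lambda=f^2\varphi^{-\beta}dx$ and
$w^2d\lambda=m^2\varphi^{-\beta}dx$.

\emph{Step 3: approximation.} Let $\varphi,f$ be as in the theorems. We may assume
that $\int_\Omega E\varphi^{-\gamma-1}dx<\infty$, so that $E$ is locally integrable.
Fix a tower $K\subset\Omega$ and a standard mollifier $\eta_\eps\ge0$. For small
$\eps$, Step~2 applies on $K$ to $\varphi_\eps=\varphi*\eta_\eps$,
$g_\eps=g*\eta_\eps$ and $f_\eps=g_\eps\varphi_\eps^{r-1}$, which converge uniformly
on $K$ to $\varphi$, $g$ and $f$. For each fixed $\xi$ we have
$2\langle\nabla g,\xi\rangle-\sigma\langle D^2\varphi\,\xi,\xi\rangle\le E$ almost
everywhere. Convolving, and then taking the supremum over $\xi$, we get
$$\langle(\sigma D^2\varphi_\eps)^{-1}\nabla g_\eps,\nabla g_\eps\rangle
\le E*\eta_\eps\quad\text{on }K.$$
Since $E*\eta_\eps\to E$ in $L^1(K)$, inequality \eqref{eq:goal} holds for
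$\varphi,f$ on $K$. Finally, Lemma~\ref{lem:field}(a) provides towers
$K_j\subset\Omega$ whose indicator functions tend to $1$ everywhere on $\Omega$. As
$(1+f^2)\varphi^{-\beta}$ is integrable, dominated convergence gives
\eqref{eq:goal} for $K=\Omega$.
\end{proof}

\section{Further remarks}

The triangular form of $DY$ was used only through \eqref{eq:trace}. A reader who
grants the solvability of the Neumann problem, as is done in~\cite{Ngu}, may
therefore skip the towers and Lemma~\ref{lem:field}, work on smooth convex bodies,
and solve \eqref{eq:div} with $Y=\nabla u$. Lemma~\ref{lem:bochner} and the three
steps above then apply without change.

With that choice of $Y$, Step~2 also works on a compact connected Riemannian
manifold whose boundary is convex or empty. There $D^2V$ becomes $D^2V+\Ric$ in
\eqref{eq:bochner}. One thus obtains \eqref{eq:goal} for smooth data, with
$D^2\varphi$ replaced, both in $E$ and in the convexity assumption, by the tensor
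$D^2\varphi+\gamma^{-1}\varphi\Ric$ of \cite[Section~6]{Ngu}. In that setting the
short computation survives but we do use the elliptic equation, since
Lemma~\ref{lem:field} depends on the affine structure of $\R^n$.

\begin{thebibliography}{99}

\bibitem{BBN}
K. Ball, F. Barthe and A. Naor, \emph{Entropy jumps in the presence of a spectral
gap}, Duke Math. J. {\bf 119} (2003) 41--63.

\bibitem{BobLed}
S. G. Bobkov and M. Ledoux, \emph{Weighted Poincar\'e-type inequalities for Cauchy
and other convex measures}, Ann. Probab. {\bf 37} (2009) 403--427.

\bibitem{Bor}
C. Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. {\bf 6}
(1975) 111--136.

\bibitem{BL}
H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and
Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and
with an application to the diffusion equation}, J. Funct. Anal. {\bf 22} (1976)
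366--389.

\bibitem{CE}
D. Cordero-Erausquin and A. Eskenazis, \emph{Concavity principles for weighted
marginals}, arXiv:2506.16941.

\bibitem{CG}
D. Cordero-Erausquin and N. Gozlan, \emph{Transport proofs of weighted Poincar\'e
inequalities for log-concave distributions}, arXiv:1407.3217.

\bibitem{Hor}
L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$
operator}, Acta Math. {\bf 113} (1965) 89--152.

\bibitem{Hug}
B. Huguet, \emph{Poincar\'e inequalities and integrated curvature-dimension
criterion for generalised Cauchy and convex measures}, arXiv:2302.02684.

\bibitem{Kno}
H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J.
{\bf 4} (1957) 39--52.

\bibitem{KM}
A. V. Kolesnikov and E. Milman, \emph{Brascamp-Lieb type inequalities on weighted
Riemannian manifolds with boundary}, arXiv:1310.2526.

\bibitem{LM}
C. Letrouit and T. Manole, \emph{Sharp stability of Brenier potentials and its link
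to Poincar\'e inequalities}, arXiv:2610.37659.

\bibitem{Mos}
J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc.
{\bf 120} (1965) 286--294.

\bibitem{Ngu}
V. H. Nguyen, \emph{Dimensional variance inequalities of Brascamp-Lieb type and a
local approach to dimensional Pr\'ekopa's theorem}, J. Funct. Anal. {\bf 266} (2014)
931--955; arXiv:1302.4589.

\bibitem{Tho}
E. Thomas, \emph{Dimensional transport inequalities and Brascamp-Lieb inequalities},
arXiv:1702.07584.

\bibitem{Yan}
K. Yano, \emph{On harmonic and Killing vector fields}, Ann. of Math. (2) {\bf 55}
(1952) 38--45.

\end{thebibliography}
\end{document}
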